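\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\LH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of very weak well-posedness]
{A short proof of very weak well-posedness of the wave equation for the Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ruzhansky and Tokmagambetov on the existence of very weak solutions of the Landau wave equation with distributional speed and electric potential. No estimate in terms of the regularising parameter is needed. Each regularised problem is solved separately, and a diagonal choice of the mollifying scale then makes the solutions moderate. The original statement asks for more time regularity than rough Cauchy data allow. We prove it verbatim for smooth data, show that it fails for general Sobolev data, and prove both of its natural corrections for all such data. Uniqueness and consistency follow from the same energy inequality.
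\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that the wave equation for the Landau Hamiltonian has a very weak solution when its time dependent coefficients are distributions. The result is due to Ruzhansky and Tokmagambetov \cite{RT17a}.

A charged particle in the plane, in a perpendicular magnetic field of strength $2B>0$, is described by the self-adjoint operator
\[
\LH=\frac12\Big((i\partial_{x_1}-Bx_2)^2+(i\partial_{x_2}+Bx_1)^2\Big)
\]
on $L^2(\R^2)$. We use a single fact about it, which goes back to Fock and Landau \cite{F28,L30}: there is an orthogonal decomposition
\begin{equation}\label{levels}
L^2(\R^2)=\bigoplus_{j\ge0}\mathcal A_j,\qquad
\LH=\lambda_j \text{ on }\mathcal A_j,\qquad \lambda_j=(2j+1)B\ge B .
\end{equation}
Given a propagation speed $a(t)$ and an electric potential $q(t)$, we consider the Cauchy problem
\begin{equation}\label{CP}
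\left\{\begin{aligned}
&\partial_t^2u+a(t)\LH u+b(t)u=0,\quad t\in[0,T],\\
&u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{aligned}\right.
\end{equation}
where $b=aq$ or $b=q$. These are the two equations of \cite{RT17a}, and we treat them together.

For coefficients such as $a=1+\delta_1$ and $q=\delta_1$, the products in \eqref{CP} have no meaning as distributions. Following Garetto and Ruzhansky \cite{GR15}, one mollifies the coefficients at a scale $\omega(\eps)\to0$. The resulting solutions $u_\eps$ form a very weak solution if they are moderate, that is, if they and their time derivatives grow at most like powers of $1/\eps$.

The proof in \cite{RT17a} sets up a matrix-valued Fourier calculus for $\LH$, passes to a first order system and symmetrises it. It then bounds the mollified coefficients by the structure theorem for distributions, follows these bounds through Gronwall's lemma, and offsets the resulting exponential by a logarithmic scale. Finally, the powers of $\eps$ have to be followed through all time derivatives. Logarithmic scales are a standard device in Colombeau theory \cite{O92}, and the later treatments known to us, such as \cite{RT17b,RY18,DGL21,DMRT23}, also rest on estimates that are quantitative in $\omega$. Deguchi and Oberguggenberger \cite{DO15} need no rescaling for speeds that are bounded and of bounded variation, but this excludes $\delta$-terms.

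Our observation is that the whole quantitative part can be left out. Moderateness involves countably many numbers, each finite for a fixed mollification, and any such family grows no faster than $1/\eps$ if the scale shrinks slowly enough. The proof therefore has two steps:
\begin{itemize}
\item solve \eqref{CP} for fixed smooth coefficients, one Landau level at a time, with no attention to how the constants depend on the coefficients;
\item choose the scale by a diagonal argument.
\end{itemize}
Neither the sign of $q$ nor the orders and supports of the distributions play a role. The price is that the scale is not given by a closed formula; Remark \ref{rem:log} supplies one.

Both tools are classical. The energy in the first step is the usual hyperbolic energy, see \cite{CDS79} and the recent account \cite{GG26}. The second step is du Bois-Reymond's diagonal argument, see \cite{H10}. What we contribute is the use of the latter in place of the estimates in $\omega$, together with a necessary correction to the statement (Proposition \ref{prop:obstruction}).

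Section \ref{SEC:results} states the results. Sections \ref{SEC:classical} and \ref{SEC:existence} contain the complete proof of existence. Uniqueness and consistency are proved in Section \ref{SEC:cons}. Source terms and higher dimensions are treated in Sections \ref{SEC:inhom} and \ref{SEC:2d}.

\section{The main results}\label{SEC:results}

Let $P_j$ be the projection onto $\mathcal A_j$, and let $\|\cdot\|$ be the $L^2$-norm. For $s\in\R$, the Sobolev space $H^s=H^s_{\LH}$ consists of the series $f=\sum_jP_jf$, with $P_jf\in\mathcal A_j$, for which
\[
\|f\|_s^2:=\|\LH^{s/2}f\|^2=\sum_j\lambda_j^s\|P_jf\|^2<\infty .
\]
We put $H^\infty=\bigcap_sH^s$, abbreviate $C^k([0,T];H^s)$ to $C^k(H^s)$, and measure the Cauchy data by
\[
D_s:=\big(\|u_0\|_{s+1}^2+\|u_1\|_s^2\big)^{1/2}.
\]
We begin with regular coefficients.

\begin{thm}[Classical solutions]\label{thm:classical}
Let $a>0$ be Lipschitz and $b$ continuous on $[0,T]$. For $s\in\R$ and $(u_0,u_1)\in H^{s+1}\times H^s$, problem \eqref{CP} has a unique solution $u\in C(H^{s+1})\cap C^1(H^s)$, and
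\begin{equation}\label{est}
\|\partial_t^ku(t)\|_{s+1-k}\le C_kD_s,\qquad t\in[0,T],
\end{equation}
for $k=0,1$. If $a$ and $b$ are smooth, then $u\in C^k(H^{s+1-k})$ and \eqref{est} holds for all $k\ge0$. The constants $C_k=C_k(a,b)$ are independent of $s$ and of the data.
\end{thm}

Now let $a,q\in\mathcal D'(\R)$. Our only hypothesis is that, as distributions,
\begin{equation}\label{pos}
a\ge a_0\mathbf 1_{[0,T]}\quad\text{for some }a_0>0 .
\end{equation}
In \cite{RT17a}, $a$ and $q$ are positive, supported in $[0,T]$, and $a\ge a_0$. A compactly supported distribution cannot exceed $a_0$ on all of $\R$, so one must either read the last inequality on $(0,T)$ or drop the support condition. Both readings imply \eqref{pos}.

Fix a Friedrichs mollifier $\psi\in C_0^\infty(\R)$, $\psi\ge0$, $\int\psi=1$, with $\psi(0)>0$, and write $\psi_h(t)=h^{-1}\psi(t/h)$. A \emph{scale} is a positive function $\omega$ on $(0,1]$ with $\omega(\eps)\to0$ as $\eps\to0$. It defines the regularisations
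\[
a_\eps=a*\psi_{\omega(\eps)},\qquad q_\eps=q*\psi_{\omega(\eps)},
\]
and, with $b_\eps=a_\eps q_\eps$ or $b_\eps=q_\eps$, the regularised problem
\begin{equation}\label{CPe}
\partial_t^2u_\eps+a_\eps\LH u_\eps+b_\eps u_\eps=0,\qquad
u_\eps(0)=u_0,\quad\partial_tu_\eps(0)=u_1 .
\end{equation}

\begin{defi}[\cite{RT17a}]\label{def:vws}
A net $(a_\eps)\subset C^\infty(\R)$ is \emph{$C^\infty$-moderate} if for every compact $K$ and every $k$ there are $c,N$ with $\sup_K|\partial_t^ka_\eps|\le c\eps^{-N}$ for $\eps\in(0,1]$. A net $(u_\eps)\subset C^\infty(H^s)$ is \emph{$C^\infty(H^s)$-moderate} if there are $N$ and $c_0,c_1,\dots$ with
\[
\|\partial_t^ku_\eps(t)\|_s\le c_k\eps^{-N-k},\qquad k\ge0,\ t\in[0,T],\ \eps\in(0,1].
\]
Such a net is a \emph{very weak solution of order $s$} of \eqref{CP} if it solves \eqref{CPe} for some $C^\infty$-moderate regularisations $a_\eps,q_\eps$.
\end{defi}

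Theorem 2.4 of \cite{RT17a} asserts that a very weak solution of order $s$ exists whenever $u_0,u_1\in H^{s+1}$. Taken literally this is too strong, because each time derivative costs one Sobolev order.

\begin{prop}\label{prop:obstruction}
Let $a,b$ be smooth and real on $[0,T]$, and let $u\in C^\infty(H^s)$ solve \eqref{CP}. If $a(0)\ne0$, then $u_0,u_1\in H^\infty$. The same conclusion holds if $a\not\equiv0$ and $u_1=iu_0$.
\end{prop}

Thus, when $a_\eps>0$ as in \cite{RT17a}, Definition \ref{def:vws} can be met only by data in $H^\infty$. For $u_1=iu_0\in H^{s+1}\setminus H^\infty$, no real regularisation of the coefficients will do. There are two natural remedies. One can keep the data and measure $\partial_t^ku_\eps$ in $H^{s+1-k}$. Or one can keep the norms and regularise the data too, as in \cite{GR15,G15}. The main theorem contains both versions, as well as the literal one for data in $H^\infty$. We regularise data by
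\[
\Pi_\eps:=\sum_{\lambda_j\le\eps^{-2}}P_j ,
\]
which tends strongly to the identity in every $H^s$.

\begin{thm}[Existence]\label{thm:existence}
Let $a,q\in\mathcal D'(\R)$ satisfy \eqref{pos}. There are constants $c_k$ and a scale $\omega$ such that $a_\eps,q_\eps$ are $C^\infty$-moderate and the following holds for all $s\in\R$ and $(u_0,u_1)\in H^{s+1}\times H^s$.
\begin{itemize}
\item[(i)] Problem \eqref{CPe} has a unique solution $u_\eps\in\bigcap_kC^k(H^{s+1-k})$, and
\[
\|\partial_t^ku_\eps(t)\|_{s+1-k}\le c_k\eps^{-1}D_s,\qquad k\ge0,\ t\in[0,T],\ \eps\in(0,1].
\]
\item[(ii)] If $u_0,u_1\in H^\infty$, then $(u_\eps)$ is a very weak solution of every order, exactly as in Definition \ref{def:vws}.
\item[(iii)] In all cases, $(\Pi_\eps u_\eps)$ solves \eqref{CPe} with the data $\Pi_\eps u_0,\Pi_\eps u_1$. It is $C^\infty(H^{s+1})$-moderate, and hence $C^\infty(H^s)$-moderate.
\end{itemize}
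\end{thm}

Uniqueness is stated in Theorem \ref{thm:uniqueness}. For regular coefficients, both nets converge to the classical solution.

\begin{thm}[Consistency]\label{thm:consistency}
Let $a\ge a_0>0$ and $q$ be Lipschitz on $[0,T]$, and let $(u_0,u_1)\in H^{s+1}\times H^s$. Extend $a,q$ to $\R$ by zero or by their endpoint values; in the second case the condition $\psi(0)>0$ may be dropped. Then, for every scale, $u_\eps$ and $\Pi_\eps u_\eps$ converge in $C(H^{s+1})\cap C^1(H^s)$ to the solution $u$ of Theorem \ref{thm:classical}.
\end{thm}

\section{Proof of Theorem \ref{thm:classical}}\label{SEC:classical}

On a Landau level the wave equation is a linear ordinary differential equation. Allowing a continuous source $g$ for later use, consider
\begin{equation}\label{ode}
y''+(\lambda_ja+b)y=g,\qquad y(t)\in\mathcal A_j .
\end{equation}
The energy $E=\|y'\|^2+\lambda_ja\|y\|^2$ satisfies $2\|y\|\|y'\|\le E/\sqrt{Ba}$. Hence, almost everywhere,
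\[
E'=\lambda_ja'\|y\|^2+2\operatorname{Re}(g-by,y')\le\kappa E+\|g\|^2,
\qquad \kappa:=1+\frac{|a'|}{a}+\frac{|b|}{\sqrt{Ba}} .
\]
Gronwall's lemma gives
\begin{equation}\label{energy}
E(t)\le G\Big(E(0)+\int_0^T\|g\|^2\,d\tau\Big),\qquad
G=G(a,b):=\exp\int_0^T\kappa\,d\tau ,
\end{equation}
and $G$ does not depend on $j$.

Let $y_j$ solve \eqref{ode} with $g=0$, $y_j(0)=P_ju_0$ and $y_j'(0)=P_ju_1$. Put $d_j^2=\lambda_j\|P_ju_0\|^2+\|P_ju_1\|^2$. We claim that
\begin{equation}\label{mode}
\sup_t\|y_j^{(k)}(t)\|\le C_k\lambda_j^{(k-1)/2}d_j ,
\end{equation}
with $C_k$ independent of $j$ and of the data. For $k=0,1$ this follows from \eqref{energy}. If it holds up to order $k$, then, since $\lambda_j\ge B$, every term of
\[
y_j^{(k+2)}=-\sum_{m=0}^k\binom km\big(\lambda_ja^{(k-m)}+b^{(k-m)}\big)y_j^{(m)}
\]
is bounded by a constant times $\lambda_j^{(k+1)/2}d_j$. This proves \eqref{mode} for $k\le2$, and for all $k$ when $a,b$ are smooth. For these $k$,
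\[
\sum_j\lambda_j^{s+1-k}\sup_t\|y_j^{(k)}(t)\|^2\le C_k^2\sum_j\lambda_j^sd_j^2=C_k^2D_s^2 .
\]
By orthogonality, $u=\sum_jy_j$ converges in $C^k(H^{s+1-k})$, solves \eqref{CP} and satisfies \eqref{est}. The projection onto $\mathcal A_j$ of any other solution solves the same initial value problem as $y_j$, so $u$ is unique. \qed

\section{Proof of Theorem \ref{thm:existence}}\label{SEC:existence}

The next lemma replaces all estimates in the regularising parameter.

\begin{lemma}\label{lem:diagonal}
For any sequences $A_1,A_2,\ldots:\mathbb N\to[0,\infty)$ there is a function $n:(0,1]\to\mathbb N$ such that $n(\eps)\to\infty$ as $\eps\to0$ and $\eps A_i(n(\eps))$ is bounded on $(0,1]$ for every $i$.
\end{lemma}

\begin{proof}
Put $M_n=n+A_1(n)+\dots+A_n(n)$. The set of $n$ with $M_n\le M_1/\eps$ is finite, contains $1$, and contains any given $n$ once $\eps$ is small. Its largest element $n(\eps)$ therefore tends to infinity. According as $n(\eps)\ge i$ or $n(\eps)<i$, the number $A_i(n(\eps))$ is at most $M_1/\eps$ or at most $\max_{n<i}A_i(n)$.
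\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
For $0<h\le1$ and $t\in[0,T]$, hypothesis \eqref{pos} gives
\begin{equation}\label{lower}
a*\psi_h(t)\ge a_0\int_{(t-T)/h}^{t/h}\psi\ \ge\
a_*:=a_0\min\Big\{\int_{-T/2}^0\psi,\ \int_0^{T/2}\psi\Big\}>0 .
\end{equation}
So Theorem \ref{thm:classical} applies to the smooth coefficients $a^{[n]}=a*\psi_{1/n}$, $q^{[n]}=q*\psi_{1/n}$ and the corresponding $b^{[n]}$. Apply Lemma \ref{lem:diagonal} to the countably many sequences
\begin{equation}\label{list}
C_k(a^{[n]},b^{[n]}),\qquad
\sup_{|t|\le m}\big(|\partial_t^ka^{[n]}|+|\partial_t^kq^{[n]}|\big),\qquad
G(a^{[n]},b^{[n]}),
\end{equation}
where $k,m\in\mathbb N_0$, and set $\omega(\eps)=1/n(\eps)$. The bounds for the first group, inserted in \eqref{est}, give (i). Those for the second show that $a_\eps,q_\eps$ are $C^\infty$-moderate. The last sequence is needed only for uniqueness.

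For (ii), use (i) with $s+k-1$ in place of $s$ to get $\|\partial_t^ku_\eps(t)\|_s\le c_k\eps^{-1}D_{s+k-1}$. For (iii), note that $\Pi_\eps$ commutes with the equation, and that
\[
\|\partial_t^k\Pi_\eps u_\eps(t)\|_{s+1}\le\eps^{-k}\|\partial_t^ku_\eps(t)\|_{s+1-k}\le c_k\eps^{-1-k}D_s .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:log}
If $a,q$ are positive and compactly supported, an explicit scale is also available. They are then finite measures, so the $k$-th derivatives of $a*\psi_h$ and $q*\psi_h$ are $O(h^{-k})$ in $L^1$ and $O(h^{-k-1})$ in $L^\infty$. Hence $G\le e^{C/h}$, and the induction in Section \ref{SEC:classical} bounds $C_k$ by $G^{1/2}$ times a polynomial in $1/h$. Thus $\omega(\eps)=1/\log(e/\eps)$ works, with $\eps^{-1}$ in (i) replaced by $\eps^{-N}$ for some $N$ independent of $k$.
\end{rem}

It remains to show that the assumption on the data in (ii) cannot be removed.

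\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Let $I\subset[0,T]$ be a nontrivial closed interval on which $a$ does not vanish. There $u=-a^{-1}\LH^{-1}(\partial_t^2u+bu)$, so $u\in C^\infty(I;H^r)$ implies $u\in C^\infty(I;H^{r+2})$. Hence $u(t),\partial_tu(t)\in H^\infty$ for $t\in I$, which proves the first claim.

For the second, put $y_j=P_ju$. Since the coefficients are real, $\operatorname{Im}(y_j',y_j)$ is constant, and at $t=0$ it equals $\|P_ju_0\|^2$. Multiplying by $\lambda_j^r$ and summing gives $\|u_0\|_r^2\le\|\partial_tu(t)\|_r\|u(t)\|_r<\infty$ for $t\in I$ and every $r$.
\end{proof}

\section{Uniqueness and consistency with classical solutions}\label{SEC:cons}

\begin{defi}
A net in a normed space is \emph{moderate} if its norm is $O(\eps^{-N})$ as $\eps\to0$ for some $N$. It is \emph{negligible} if its norm is $O(\eps^\ell)$ for every $\ell$.
\end{defi}

Part (ii) of the next theorem is the uniqueness in the Colombeau space $\mathcal G([0,T];H^s)$ considered in \cite{RT17a}. Part (i) is its counterpart for unregularised rough data.

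\begin{thm}[Uniqueness]\label{thm:uniqueness}
Let $a_\eps,q_\eps$ be the nets constructed in Section \ref{SEC:existence}, and let $\tilde a_\eps-a_\eps$ and $\tilde q_\eps-q_\eps$ be negligible in $C([0,T])$. Let $v_\eps$ and $\tilde v_\eps$ solve the equation in \eqref{CPe} with coefficients $(a_\eps,q_\eps)$ and $(\tilde a_\eps,\tilde q_\eps)$ respectively, up to errors negligible in $C(H^{s-1})$. Assume that their Cauchy data differ by a net negligible in $H^s\times H^{s-1}$.
\begin{itemize}
\item[(i)] If both nets are moderate in $C^k(H^{s+1-k})$ for all $k$, then $v_\eps-\tilde v_\eps$ is negligible in $C^k(H^{s-k})$ for all $k$.
\item[(ii)] If both nets are moderate in $C^k(H^s)$ for all $k$, then $v_\eps-\tilde v_\eps$ is negligible in $C^k(H^s)$ for all $k$.
\end{itemize}
\end{thm}

\begin{proof}
In both cases $\LH\tilde v_\eps$ is moderate in $C(H^{s-1})$. In case (ii) this is read off from the equation, because $|\tilde a_\eps|\ge a_*/2$ for small $\eps$. So, for $w_\eps=v_\eps-\tilde v_\eps$, the net
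\[
f_\eps:=(\partial_t^2+a_\eps\LH+b_\eps)w_\eps
=(\tilde a_\eps-a_\eps)\LH\tilde v_\eps+(\tilde b_\eps-b_\eps)\tilde v_\eps+\text{errors}
\]
is negligible in $C(H^{s-1})$. Apply \eqref{energy} to $P_jw_\eps$, multiply by $\lambda_j^{s-1}$ and sum:
\[
a_*\|w_\eps(t)\|_s^2\le G(a_\eps,b_\eps)\Big(\|\partial_tw_\eps(0)\|_{s-1}^2+a_\eps(0)\|w_\eps(0)\|_s^2+\int_0^T\|f_\eps\|_{s-1}^2\,d\tau\Big).
\]
By the choice of the scale, $G(a_\eps,b_\eps)$ and $a_\eps(0)$ are $O(1/\eps)$. Hence $w_\eps$ is negligible in $C(H^s)$.

The time derivatives follow by a standard interpolation, cf.\ \cite[Theorem 1.2.3]{GKOS01}. For $z\in C^2(H^r)$ and $0<\delta\le T/2$, Taylor's formula gives
\[
\sup_t\|z'\|_r\le2\delta^{-1}\sup_t\|z\|_r+\delta\sup_t\|z''\|_r .
\]
Take $z=\partial_t^{k-1}w_\eps$, with $r=s-k$ in case (i) and $r=s$ in case (ii). In $C(H^r)$, the net $z$ is negligible by induction and $z''$ is moderate by assumption. Taking $\delta=\eps^m$ with $m$ arbitrarily large shows that $z'=\partial_t^kw_\eps$ is negligible.
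\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consistency}]
For small $\eps$, the functions $a_\eps$ have a common positive lower bound on $[0,T]$: it is $a_*$ for the first extension, by \eqref{lower}, and $a_0$ for the second. The functions $a_\eps,b_\eps$ are uniformly bounded and converge pointwise to $a,b$ on $(0,T)$. Also, $\int|a_\eps'|$ is at most the total variation of the extension of $a$. So $G(a_\eps,b_\eps)$ is bounded, and \eqref{mode} holds for $k=0,1$ uniformly in small $\eps$.

The function $z_{j,\eps}=P_j(u_\eps-u)$ has zero Cauchy data and solves \eqref{ode} with coefficients $a_\eps,b_\eps$ and source
\[
g=\big(\lambda_j(a-a_\eps)+b-b_\eps\big)P_ju .
\]
For fixed $j$ we have $\int_0^T\|g\|^2\,d\tau\to0$. By \eqref{energy}, each term of
\[
\sum_j\lambda_j^s\sup_t\big(\lambda_j\|z_{j,\eps}\|^2+\|z_{j,\eps}'\|^2\big)
\]
tends to zero. By \eqref{mode}, the terms are dominated by the summable sequence $C\lambda_j^sd_j^2$. So the sum tends to zero, which proves the claim for $u_\eps$. The same argument applies to $\Pi_\eps u_\eps$, whose $j$-th component is either $0$ or $P_ju_\eps$, and is the latter for small $\eps$.
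\end{proof}

The properties of $a_\eps,b_\eps$ used here persist if real nets negligible in $C^1([0,T])$ are added to $a_\eps,q_\eps$. The limit is therefore the same for all such representatives of the coefficients.

\section{The inhomogeneous equation}\label{SEC:inhom}

Put a source $f$ on the right-hand side of \eqref{CP}, so that $g=P_jf$ in \eqref{ode}. If $f\in C(H^s)$, add $\int_0^T\|P_jf\|^2\,d\tau$ to $d_j^2$. Then \eqref{energy} gives \eqref{mode} for $k=0,1$, and the first assertion of Theorem \ref{thm:classical} follows with $\int_0^T\|f\|_s^2\,d\tau$ added to $D_s^2$.

If $a,b$ are smooth and $f\in C^\infty(H^s)$, the same induction proves \eqref{mode} up to any order $k$, once $\sum_{m\le k}\sup_t\|P_j\partial_t^mf\|^2$ is added to $d_j^2$. The series $\sum_j\lambda_j^sd_j^2$ still converges, because $\sup_t\|g\|^2\le C\int_0^T(\|g\|^2+\|g'\|^2)\,d\tau$. So the solution lies in every $C^k(H^{s+1-k})$.

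Now let $a,q$ be as in Theorem \ref{thm:existence}, and let $f$ be an $H^s$-valued distribution in $t$. Add to the list \eqref{list} the $C^k(H^s)$-norms of $f*\psi_{1/n}$ and the $C^k(H^{s+1-k})$-norms of the corresponding solutions. Lemma \ref{lem:diagonal} gives a scale, now depending also on $f$ and the data, for which $f_\eps=f*\psi_{\omega(\eps)}$ is $C^\infty(H^s)$-moderate and
\[
\|\partial_t^ku_\eps(t)\|_{s+1-k}\le c_k\eps^{-1}.
\]
Part (iii) of Theorem \ref{thm:existence} follows as before, with source $\Pi_\eps f_\eps$. If the hypotheses on $f,u_0,u_1$ hold for every $s$, listing the norms for all integers $s$ gives part (ii).

The proof of Theorem \ref{thm:uniqueness} is unchanged, since a common source cancels in the difference. For Theorem \ref{thm:consistency}, let $f\in C(H^s)$ be extended like the coefficients, so that $f_\eps\to f$ in $L^2(0,T;H^s)$. By \eqref{energy}, replacing $f_\eps$ by $f$ changes $u_\eps$ by $o(1)$ in $C(H^{s+1})\cap C^1(H^s)$. After this replacement the proof applies with the enlarged $d_j$.

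\section{Higher dimensions}\label{SEC:2d}

We have used only that $L^2$ is an orthogonal sum of countably many subspaces on which $\LH$ acts by scalars $\lambda_j\ge B>0$. The Landau Hamiltonian on $\R^{2d}$ with field strengths $2B_1,\dots,2B_d>0$ is a sum of $d$ planar ones acting in separate pairs of variables. The tensor product of the decompositions \eqref{levels} is then such a sum, with
\[
\lambda_j=\sum_{l=1}^dB_l(2j_l+1)\ge B:=B_1+\dots+B_d,\qquad j\in\mathbb N_0^d .
\]
All the statements and proofs above therefore hold on $\R^{2d}$ without change.

\end{document}
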